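\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathsf D}
\newcommand{\en}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Threshold for exponential flocking]{On the threshold for exponential flocking in a coupled kinetic-fluid model with local alignment forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study a kinetic flocking model with local alignment, coupled to the incompressible Navier--Stokes equations on the three-dimensional torus. Carrillo, Choi and Karper proved that particles and fluid align exponentially fast if the particle density stays bounded in $L^{3/2}$. We show that this hypothesis cannot be removed, and that the outcome depends on the ratio of the alignment strength $\beta$ to the drag coefficient $\alpha$. For $\beta>\alpha$, we construct smooth solutions, with arbitrarily small compactly supported data, whose energy fluctuation decays exactly like $t^{-16\pi\mu/((\alpha+\beta)M)}$. Here $\mu$ is the viscosity and $M$ is the particle mass. For $\beta=\alpha$, the decay can be slower than every exponential. In the other direction, we prove exponential alignment of weak solutions with no hypothesis on the density. If $4\pi^2\mu\geq\alpha$ and the data are small relative to $\mu$, it holds for $\beta<2\alpha/3$, and for planar flows it holds up to the sharp threshold $\beta=\alpha$. In dimension four and higher, alignment can fail altogether.
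\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An individual in a swarm of bacteria or a school of fish adjusts its velocity for two reasons. It imitates its neighbors, and it is dragged by the surrounding medium. The first effect is the basis of the flocking models of Cucker and Smale \cite{CS} and of Motsch and Tadmor \cite{MT}. The second is the basis of the kinetic theory of sprays. Each of them dissipates differences of velocity, so one expects that together they bring the group to consensus quickly. In this paper we show that this expectation is correct only when imitation is weak enough.

We consider the model of Carrillo, Choi and Karper \cite{CCK} in the absence of noise. Let $f(t,x,\xi)$ be the distribution of particles at $x\in\T^3=\R^3/\mathbb Z^3$ with velocity $\xi\in\R^3$, and let $u(t,x)$ be the velocity of the fluid. The equations are
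\begin{equation}\label{sys}
\begin{aligned}
&\partial_tf+\xi\cdot\nabla f+\nabla_\xi\cdot\big[\big(\alpha(u-\xi)+\beta(u_f-\xi)\big)f\big]=0,\\
&\partial_tu+u\cdot\nabla u+\nabla p-\mu\Delta u=\alpha\rho_f(u_f-u),\qquad\nabla\cdot u=0,
\end{aligned}
\end{equation}
with initial data $(f_0,u_0)$. Here $\alpha,\mu>0$, $\beta\geq0$, and
\[
\rho_f=\int_{\R^3}f\,d\xi,\qquad\rho_fu_f=\int_{\R^3}\xi f\,d\xi .
\]
For $\beta=0$ this is the Vlasov--Navier--Stokes system \cite{BDGM}. The term containing $\beta$ is the local alignment force of Karper, Mellet and Trivisa \cite{KMT,KMT3}, which is the Motsch--Tadmor force with vanishing interaction range.

The mass $M=\iint f_0>0$ and the total momentum are conserved. Hence the only possible common velocity is
\[
u_\infty=\frac1{1+M}\Big(\iint\xi f_0\,d\xi dx+\int u_0\,dx\Big).
\]
The distance from consensus is measured by the energy fluctuation
\[
\E(t)=\frac12\iint|\xi-u_\infty|^2f\,d\xi dx+\frac12\int|u-u_\infty|^2\,dx .
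\]
Formally $\E'+\mathcal D=0$, where
\[
\mathcal D=\mu\int|\nabla u|^2dx+\alpha\iint|u-\xi|^2f\,d\xi dx+\beta\iint|u_f-\xi|^2f\,d\xi dx .
\]
For $M=1$, the functional used in \cite{CCK} equals $2\E$. Theorem 2.3 of that paper, stated with $\alpha=\beta=M=1$, asserts that $\E$ decays exponentially along classical solutions, provided that
\begin{equation}\label{hyp}
\sup_{t\geq0}\|\rho_f(t)\|_{L^{3/2}}<\infty .
\end{equation}
The question left open is whether \eqref{hyp} is needed.

For $\beta=0$, conditional results of the same kind appear in \cite{CK}, and the hypothesis has since been verified for small data. Han-Kwan, Moussa and Moyano \cite{HMM} proved a uniform density bound and exponential decay near equilibrium on $\T^3$; see also \cite{BEH}. On $\T^2$, Danchin and Shou \cite{DS} obtained exponential decay when $\|f_0\|_{L^\infty}$ is small. For general data they obtained an algebraic upper bound, with an exponent inversely proportional to the mass. Choi and Shvydkoy \cite{CSh} proved exponential relaxation for a compressible model in which the drag is mollified. For $\beta>0$, we know of no earlier result that either removes \eqref{hyp} or shows it to be necessary.

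We show that \eqref{hyp} cannot be dropped when $\beta\geq\alpha$, whatever the viscosity and the mass. For $\beta>\alpha$ we compute the exact algebraic rate of a family of smooth solutions. The exponent tends to zero as $\beta\to\infty$, so stronger alignment makes these solutions flock more slowly. We then prove exponential alignment for weaker alignment forces. This cannot be done by bounding the density as in \cite{HMM,DS}, because for every $\beta>0$ arbitrarily small data can produce an unbounded density.

Let us describe the mechanism. Local alignment removes the random part of the particle velocities, but does not act on their local mean. It therefore cools a converging cloud without slowing it down. If $\beta>\alpha$, the cooling is so fast that kinetic pressure never stops the contraction. A radial cloud exerts a gradient force on the fluid, and the fluid pressure absorbs it. A cylindrical cloud thus collapses onto its axis, with radius $R\sim e^{-(\alpha+\beta)t/2}$. The fluid resists sliding along the axis only through the capacity of the cylinder, which is of order $1/\log(1/R)\sim1/t$. This produces a power law.

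For small $\beta$, we show instead that a ball of radius $r$ can collect at most a mass of order $r^{3-3\beta/\alpha}$. The capacity of the ball is of order $r$, and comparing the two gives the condition $\beta<2\alpha/3$.

Several ingredients are classical. These are affine solutions for gas clouds \cite{Dy}, the Ermakov--Pinney equation \cite{Pi}, three-component flows depending on two variables \cite{MB}, and heat estimates in Morrey spaces \cite{Ka}. The bootstrap on $\int\|\nabla u\|_{L^\infty}dt$ is borrowed from \cite{HMM}. Explicit self-similar solutions of infinite mass were found for a related granular equation in \cite{CSWX}. Concentration in infinite time is known for the pressureless Euler alignment system \cite{LLST}.

Section \ref{sec2} contains the main results and Section \ref{sec3} the basic constructions. We prove slow alignment in Section \ref{sec4} and exponential alignment in Section \ref{sec5}. Section \ref{sec6} treats concentration of the density and higher dimensions. A regularity lemma is proved in the appendix.

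\textbf{Notation.-} We set $\gamma=\alpha+\beta$ and write $\rho$ for $\rho_f$. Balls are denoted by $B_r(x)$. The letters $c,C$ denote positive constants. We write $a\asymp b$ if $ca\leq b\leq Ca$, and $a\sim b$ if $a/b\to1$. A solution is called \emph{smooth} if $f$, $u_ff$, $u$ and $p$ are of class $C^\infty$.

\section{Main results}\label{sec2}

\subsection{Weak solutions}

\begin{definition}\label{def}
Let $f_0\in L^1_+\cap L^\infty$ with $|\xi|^2f_0\in L^1$, and let $u_0\in L^2$ be divergence free. A pair $(f,u)$, weakly continuous in time, is a \emph{weak solution} if the following hold.
\begin{enumerate}
\item For every $T>0$, $f\in L^\infty(0,T;L^1_+\cap L^\infty)$ and $u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. The pair solves \eqref{sys} with data $(f_0,u_0)$ in the sense of distributions.
\item $\E(t)+\int_0^t\mathcal D\,ds\leq\E(0)$ for all $t\geq0$.
\item $\|f(t)\|_{L^\infty}\leq e^{3\gamma t}\|f_0\|_{L^\infty}$ for all $t\geq0$.
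\end{enumerate}
It is \emph{planar} if it does not depend on $x_3$ and the marginal $g=\int f\,d\xi_3$ satisfies $\|g(t)\|_{L^\infty}\leq e^{2\gamma t}\|g(0)\|_{L^\infty}$.
\end{definition}

These inequalities are the a priori estimates of \cite[Section 3]{CCK} without noise. For a solution independent of $x_3$, the marginal solves the two-dimensional kinetic equation, which explains the last bound. Such solutions are obtained by letting the noise vanish in \cite{CCK}, where compactness comes from velocity averaging. None of our proofs uses this fact. A planar solution may have nonzero velocities in all three directions.

\subsection{Slow alignment}

\begin{theorem}\label{thm1}
Let $\beta>\alpha$ and $\eps>0$. There is a probability density $F\in C_c^\infty(\T^3\times\{|\xi|<\eps\})$ with the following property. For all $M,\mu>0$, system \eqref{sys} has a global smooth planar solution with data $(MF,0)$ such that, for some $c_*>0$,
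\[
\E(t)\sim\frac M2c_*^2\,t^{-2\kappa}\quad\text{as }t\to\infty,\qquad\kappa=\frac{8\pi\mu}{(\alpha+\beta)M}.
\]
The particles form two groups of mass $M/2$, each of which collapses onto a line parallel to $e_3$. Their mean velocities are $\pm V(t)e_3$, with $V(t)\sim c_*t^{-\kappa}$.
\end{theorem}

\begin{remark}
Taking $M$ small gives data that are arbitrarily small in any $C^k$. Taking $\eps$ small gives arbitrarily small energy at fixed mass. Taking $M$ large shows that no algebraic rate is valid for all data. If $M\geq8\pi\mu/\gamma$, then $\int^\infty V\,dt=\infty$, and the two groups drift infinitely far apart in the covering space. In that case flocking in the sense of Cucker and Smale fails.
\end{remark}

The next theorem includes the normalization $\alpha=\beta=M=1$ of \cite{CCK}.

\begin{theorem}\label{thm2}
Let $\beta=\alpha$. There is a smooth bounded probability density $F$, with all velocity moments finite, with the following property. For all $M,\mu>0$, system \eqref{sys} has a global smooth planar solution with data $(MF,0)$ such that
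\[
\lim_{t\to\infty}e^{\nu t}\E(t)=\infty\qquad\text{for every }\nu>0 .
\]
For each $(t,x)$, the function $f(t,x,\cdot)$ has compact support.
\end{theorem}

\subsection{Exponential alignment}

In the next statement, $d=3$ refers to general weak solutions and $d=2$ to planar ones.

\begin{theorem}\label{thm3}
Let $d\in\{2,3\}$ and $A,\mu_*>0$, and suppose that $\lambda$ satisfies
\begin{equation}\label{range}
(d\beta-\alpha)_+<\lambda<\min\{\alpha,4\pi^2\mu_*\}.
\end{equation}
There are $\eps,C>0$, depending only on $\alpha,\beta,\lambda,A,\mu_*$, such that the following holds. Assume that $\mu\geq\mu_*$, that $f_0=0$ for $|\xi|>A$, and that
\[
\|u_0\|_{C^1}\leq A,\qquad\|f_0\|_{L^\infty}+\|u_0\|_{C^1}\leq\eps\mu .
\]
Then every weak solution (every planar weak solution, if $d=2$) satisfies, for all $t\geq0$,
\begin{gather}
\|u(t)-u_\infty\|_{L^\infty}+\operatorname*{ess\,sup}_{\{f(t)>0\}}|\xi-u_\infty|\leq Ce^{-\lambda t},\label{decay}\\
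\int_{B_r(x)}\rho(t)\,dx'\leq C\|f_0\|_{L^\infty}\,r^{3-d\beta/\alpha}\qquad(x\in\T^3,\ 0<r\leq1).\label{morrey}
\end{gather}
In particular, $\E(t)\leq C(1+M)e^{-2\lambda t}$.
\end{theorem}

\begin{remark}
For $d=3$, the theorem covers small data for every viscosity when $\beta\leq\alpha/3$, and for $4\pi^2\mu\geq\alpha$ when $\beta<2\alpha/3$. In the latter range of $\beta$, it also covers large data if the viscosity is large enough.

For planar flows with $4\pi^2\mu\geq\alpha$, Theorems \ref{thm1} and \ref{thm3} give a sharp threshold. Small compactly supported data align exponentially if $\beta<\alpha$, and need not do so if $\beta>\alpha$.
\end{remark}

\subsection{Concentration and higher dimensions}

Our last result shows that the exponent in \eqref{morrey} is optimal for $d=3$. It also shows that the slow decay of Theorem \ref{thm1} becomes a complete loss of alignment in higher dimensions.

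\begin{theorem}\label{thm4}
(i) Let $0<\beta<\alpha$ and $\eps>0$. There is a continuous $f_0\leq\eps$, supported in $\{|\xi|\leq\eps\}$, and a weak solution with $u\equiv0$ such that
\[
\lim_{t\to\infty}\ \sup_{x,\,0<r\leq1}r^{-\theta}\int_{B_r(x)}\rho(t)\,dx'=\infty\qquad\text{for every }\theta>3-3\beta/\alpha .
\]
Consequently $\|\rho(t)\|_{L^q}\to\infty$ for every $q>\alpha/\beta$, and \eqref{hyp} fails if $\beta>2\alpha/3$.

(ii) Let $\beta>\alpha$, and consider \eqref{sys} on $\T^n\times\R^n$ with $n\geq4$. For all $M,\mu>0$ there is a global smooth solution, with compactly supported $f_0$ of mass $M$ and $u_0=0$, such that $\lim_{t\to\infty}\E(t)>0$.
\end{theorem}

\begin{remark}
We do not decide whether $\E(t)\to0$ for every large solution on $\T^3$. Nor do we determine the rate for small nonplanar data when $2\alpha/3\leq\beta<\alpha$. The data in Theorem \ref{thm2} are not compactly supported in velocity.
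\end{remark}

\section{Preliminary material}\label{sec3}

\subsection{Focusing clouds}

Let $d\geq2$, and denote position and velocity in dimension $d$ by $(y,\eta)$. On the open unit ball $\mathbb B$ of $\R^d\times\R^d$, set
\[
\delta(Y,Z)=1-|Y|^2-|Z|^2,\qquad G=c_de^{-1/\delta}.
\]
Extend $G$ by zero, choose $c_d$ so that $\iint G=1$, and put $\varrho(Y)=\int G\,dZ$. Let $R(t),S(t)>0$ solve
\begin{equation}\label{ode}
\ddot R+\alpha\dot R=\frac{S^2}R,\qquad\frac d{dt}(RS)=-\gamma RS ,
\end{equation}
with $R<1/4$, and write $h=\dot R/R$ and $\omega=S/R$. The \emph{cloud} with center $y_*\in\T^d$ and mass $m$ is
\[
g(t,y,\eta)=\frac m{(RS)^d}\,G(Y,Z),\qquad Y=\frac{y-y_*}R,\quad Z=\frac{\eta-h(y-y_*)}S .
\]
Its density is $\rho_g=mR^{-d}\varrho(Y)$, and its local mean velocity is $u_g=h(y-y_*)$.

\begin{lemma}\label{lem:cloud}
A cloud solves the kinetic equation in \eqref{sys} in dimension $d$, with $u=0$. Along its characteristics,
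\begin{equation}\label{rot}
\dot Y=\omega Z,\qquad\dot Z=-\omega Y .
\end{equation}
Moreover, $\alpha\rho_gu_g=\nabla p_g$ for a smooth function $p_g$ supported in $\{|Y|\leq1\}$.
\end{lemma}

\begin{proof}
Take $y_*=0$. The characteristics solve $\dot y=\eta$, $\dot\eta=\beta hy-\gamma\eta$. For $v=\eta-hy$ this gives
\[
\dot y=v+hy,\qquad\dot v=-(\gamma+h)v-(\dot h+h^2+\alpha h)y .
\]
By \eqref{ode}, $\dot h+h^2+\alpha h=\omega^2$ and $\dot S/S=-(\gamma+h)$. This yields \eqref{rot}, so $G(Y,Z)$ is constant along characteristics. The characteristic field has divergence $-d\gamma$, and $(RS)^{-d}$ is a multiple of $e^{d\gamma t}$. Hence $g$ is a solution. Since $\rho_g$ is radial, we can take $p_g=-\alpha h\int_{|y|}^\infty\rho_g(t,r)\,r\,dr$.
\end{proof}

\begin{lemma}\label{lem:ode}
(i) If $\beta>\alpha$, then $R=R_0e^{-\gamma t/2}$ and $S=\frac12\sqrt{\beta^2-\alpha^2}\,R$ solve \eqref{ode} for every $R_0>0$.

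(ii) If $\beta\leq\alpha$, there are $C_0,T_0\geq1$ with the following property. For all $R_0>0$ and $T\geq T_0$, \eqref{ode} has a solution on $[0,\infty)$ such that
\begin{gather*}
R(t)\leq R(0)=R_0,\qquad|h|+\omega\leq C_0,\qquad R(T)\leq C_0R_0e^{-\alpha T},\\
R(T)\leq R(t)\leq C_0R(T)\quad\text{for }t\geq T .
\end{gather*}
Furthermore, $\omega(0)\asymp e^{-(\alpha-\beta)T}$ if $\beta<\alpha$, and $\omega(0)\asymp T^{-1/2}$ if $\beta=\alpha$, with constants depending only on $\alpha,\beta$.
\end{lemma}

\begin{proof}
Part (i) follows by substitution. For (ii), let $r$ solve
\[
\ddot r+\alpha\dot r=e^{-2\gamma t}r^{-3},\qquad r(0)=1,\quad\dot r(0)=0 .
\]
Since $e^{\alpha t}\dot r$ is increasing, $r$ has its minimum at $t=0$ and exists on all of $\R$. For $t\geq0$ we have $0\leq e^{\alpha t}\dot r\leq(2\gamma-\alpha)^{-1}$, so $1\leq r\leq C$.

For $\tau\geq0$, set $\zeta(\tau)=e^{-\alpha\tau}r(-\tau)$ and $q(\tau)=-e^{-\alpha\tau}\dot r(-\tau)$. Then
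\[
\zeta'=-\alpha\zeta+q,\qquad q'=e^{-2(\alpha-\beta)\tau}\zeta^{-3},\qquad\zeta(0)=1,\quad q(0)=0 .
\]
As $q$ is increasing, the first equation gives
\[
e^{-\alpha\tau}\leq\zeta(\tau)\leq1+q(\tau)/\alpha,\qquad\zeta(\tau)\geq e^{-\alpha}q(\tau-1)\quad(\tau\geq1).
\]
Thus $\zeta\geq c>0$. Hence $q'\leq C$, and so $\zeta\asymp1+q$. The second equation now yields
\[
\zeta(\tau)^4\asymp(1+q(\tau))^4\asymp1+\int_0^\tau e^{-2(\alpha-\beta)s}ds .
\]
Define
\[
R(t)=\frac{R_0\,r(t-T)}{r(-T)},\qquad S(t)=\frac{R_0\,e^{-\gamma(t-T)}}{r(-T)\,r(t-T)} .
\]
This pair solves \eqref{ode}. At $t=T-\tau$ it has $h=-q/\zeta$ and $\omega=e^{-(\alpha-\beta)\tau}\zeta^{-2}$. All the claims follow once $T_0$ is so large that $r(-T_0)\geq\sup_{t\geq0}r(t)$.
\end{proof}

\subsection{Motion along the axis}

We now add one space direction and write $x=(y,x_{d+1})$, $\xi=(\eta,w)$. Let
\[
\Omega=\{y\in\T^d:0<y_1<1/2\}.
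\]
Consider a finite or countable family of clouds $g_k$, with densities $\rho_k$ and with parameters indexed by $k$. We assume that the closed balls $\overline B_{R_k(0)}(y_k)$ are disjoint and lie in a fixed compact subset of $\Omega$, and that
\begin{equation}\label{family}
R_k(t)\leq R_k(0),\qquad|h_k|+\omega_k\leq C,\qquad\sum_km_kR_k(0)^{-j}<\infty\quad\text{for all }j .
\end{equation}
For a function $\psi$ on $\mathbb B$, set
\[
\av\psi=\iint G\psi\,dYdZ,\qquad\Pi\psi(Y)=\frac1{\varrho(Y)}\int G\psi\,dZ .
\]
Thus $\Pi$ is the orthogonal projection of $L^2(G\,dYdZ)$ onto functions of $Y$. We look for $\psi_k(t,Y,Z)$ on $\mathbb B$ and $U(t,y)$ on $\Omega$ such that
\begin{equation}\label{axial}
\begin{aligned}
&\partial_t\psi_k+\omega_k(Z\cdot\nabla_Y-Y\cdot\nabla_Z)\psi_k=\alpha\big(U(t,y_k+R_kY)-\psi_k\big)+\beta(\Pi\psi_k-\psi_k),\\
&\partial_tU-\mu\Delta U=\alpha\sum_k\rho_k(W_k-U),\qquad U|_{\partial\Omega}=0,
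\end{aligned}
\end{equation}
where $W_k(t,y)=\Pi\psi_k(t,(y-y_k)/R_k)$. This system is linear. We extend $U$ to $\T^d$ as an odd function of $y_1$.

\begin{proposition}\label{prop}
(i) For uniformly bounded continuous data at a time $s\geq0$, system \eqref{axial} has a unique bounded continuous mild solution on $[s,\infty)$. Nonnegative data give nonnegative solutions.

(ii) If $\psi_k(s)\equiv\psi_0>0$ for all $k$ and $U(s)=0$, then the solution is smooth and
\begin{equation}\label{maxp}
0\leq U\leq\psi_0,\qquad\psi_0e^{-\gamma(t-s)}\leq\psi_k\leq\psi_0 .
\end{equation}

(iii) Take the solution in (ii) with $s=0$. Let $H_k\in C_c^\infty(\R)$ be even probability densities. If the family is infinite, assume that $\operatorname{dist}(0,\operatorname{supp}H_k)\to\infty$. Set
\[
f_k=g_k\,e^{\gamma t}H_k\big(e^{\gamma t}(w-\psi_k)\big),
\]
and let $f_k^*$ be the image of $f_k$ under the change of sign of $(y_1,\eta_1,w)$. Then
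\[
f=\sum_k(f_k+f_k^*),\qquad u=Ue_{d+1}
\]
is a smooth solution of \eqref{sys} in dimension $d+1$, and $u_\infty=0$.
\end{proposition}

\begin{proof}
1. By \eqref{family}, $R_k(t)\geq R_k(0)e^{-Ct}$. Hence $\sum_k\rho_k$ is bounded in every $C^j$ on bounded time intervals. On such an interval, choose $\Lambda\geq\alpha\sum_k\rho_k$. Let $\mathcal R_k(t,\tau)$ be transport by the rotation \eqref{rot}, and let $\mathcal S(t)=e^{t(\mu\Delta-\Lambda)}$ with Dirichlet conditions. The mild form of \eqref{axial} is
\begin{align*}
\psi_k(t)&=e^{-\gamma(t-s)}\mathcal R_k(t,s)\psi_k(s)+\int_s^te^{-\gamma(t-\tau)}\mathcal R_k(t,\tau)\big[\alpha U+\beta\Pi\psi_k\big]d\tau,\\
U(t)&=\mathcal S(t-s)U(s)+\int_s^t\mathcal S(t-\tau)\Big[\Big(\Lambda-\alpha\sum_k\rho_k\Big)U+\alpha\sum_k\rho_kW_k\Big]d\tau .
\end{align*}
All operators on the right are positive and bounded in the supremum norm. The iteration also preserves any constant upper bound $\psi_0>0$ that the data satisfy. Picard iteration therefore gives (i) and \eqref{maxp}.

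2. To prove regularity, define
\[
\|\psi\|_j=\sum_{i\leq j}\sup_{\mathbb B}\delta^{2i}|\nabla^i\psi| .
\]
Rotations preserve this norm. We claim that $\Pi$ is bounded for it.

Put $\delta_0=1-|Y|^2$ and substitute $Z=\sqrt{\delta_0}\,Z'$. Then $\delta=\delta_0\theta$ with $\theta=1-|Z'|^2$. For $l\geq0$ and $\theta\leq1/2$ we have $e^{-1/(\delta_0\theta)}\theta^{-l}\leq C_le^{-2/\delta_0}$. For $\theta\geq1/2$ we have $e^{-1/(\delta_0\theta)}\geq e^{-2/\delta_0}$. It follows that
\[
\int G\delta^{-l}\,dZ\leq C_l\,\delta_0^{-l}\varrho(Y).
\]
Since $|\nabla^iG|\leq C_i\delta^{-2i}G$, we obtain for $i\leq j$
\[
|\nabla^i(G\psi)|\leq C\|\psi\|_j\delta^{-2i}G,\qquad\Big|\nabla_Y^i\int G\psi\,dZ\Big|\leq C\|\psi\|_j\delta_0^{-2i}\varrho .
\]
The second bound applies to $\varrho$ itself, by taking $\psi=1$. The quotient rule and $\delta\leq\delta_0$ now give $\|\Pi\psi\|_j\leq C\|\psi\|_j$.

The first bound shows that $G\psi$ extends by zero to a $C^j$ function, and that
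\[
\|\rho_kW_k\|_{C^j}\leq Cm_kR_k^{-d-j}\|\psi_k\|_j .
\]
Also $\|U(y_k+R_k\,\cdot)\|_j\leq C\|U\|_{C^j}$. Hence, for the data in (ii), the iteration converges in the norm $\sup_k\|\psi_k\|_j+\|U\|_{C^j(\T^d)}$ for every $j$.

Time derivatives are obtained from the equations. Here we use that all derivatives of $h_k$ and $\omega_k$ are bounded uniformly in $k$, because $\dot h=\omega^2-h^2-\alpha h$ and $\dot\omega=-(\gamma+2h)\omega$. Thus $U$ is smooth, and each derivative of $\psi_k$ or $\Pi\psi_k$ grows at most like a power of $1/\delta$.

3. Since $G$ vanishes faster than any power of $\delta$, the functions $f_k$ and $W_kf_k$ are smooth. The sum defining $f$ is locally finite, by \eqref{maxp} and the assumption on $H_k$.

The spatial supports are disjoint. On the $k$th one, $\rho_f=\rho_k$ and $u_f=(u_{g_k},W_k)$. The characteristics therefore obey \eqref{rot} and $\dot w=\alpha U+\beta W_k-\gamma w$. By \eqref{axial}, $e^{\gamma t}(w-\psi_k)$ is constant along them. Together with Lemma \ref{lem:cloud}, this proves the kinetic equation for $f_k$. The equation for $f_k^*$ follows by symmetry.

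Next, $\nabla\cdot u=0$ and $u\cdot\nabla u=0$. The last component of the fluid equation is the second line of \eqref{axial}. The other components hold when $p$ is the sum of the $p_{g_k}$ and their reflections. This sum is smooth by \eqref{family}. The total momentum vanishes by symmetry.
\end{proof}

For $d=2$ and finite energy, these solutions are planar weak solutions, with equality in all the estimates of Definition \ref{def}.

\subsection{Estimates for weak solutions}

Local alignment decreases convex functionals of the velocity. Indeed, let $\Phi\in C^1(\R^3)$ be convex and let $\V\in\R^3$. By convexity and Jensen's inequality,
\begin{equation}\label{jensen}
\int f\,\nabla\Phi(\xi-\V)\cdot(u_f-\xi)\,d\xi\leq\int f\big[\Phi(u_f-\V)-\Phi(\xi-\V)\big]d\xi\leq0 ,
\end{equation}
whenever the integrals converge. This is how we avoid any use of regularity of $u_f$.

\begin{lemma}\label{lem:reg}
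Let $(f,u)$ be a weak solution with $f_0$ compactly supported and $u_0\in C^1$. Then all velocity moments of $f$ are bounded on bounded time intervals. Moreover, there is $T_*\in(0,\infty]$ such that $u\in C([0,T_*);C^1)$. If $T_*<\infty$, then $\|u(t)\|_{C^1}$ is unbounded on $[0,T_*)$.
\end{lemma}

The proof is given in Appendix \ref{app}. For $0<q\leq3$, we use the Morrey norm
\[
\|F\|_{(q)}=\sup_{x\in\T^3,\ 0<r\leq1}r^{q-3}\int_{B_r(x)}|F|\,dx' .
\]
Let $\mathbb P_0$ be the Leray projection onto divergence free fields of mean zero.

\begin{lemma}\label{lem:heat}
For $j\in\{0,1\}$ and $\tau>0$,
\[
\|\nabla^je^{\tau\Delta}\mathbb P_0F\|_{L^\infty}\leq C_q\big(1+\tau^{-(j+q)/2}\big)e^{-4\pi^2\tau}\|F\|_{(q)} .
\]
\end{lemma}

\begin{proof}
For $\tau\geq1$, use Fourier series and $\|F\|_{L^1}\leq C\|F\|_{(q)}$. Now let $\tau\leq1$. Covering the torus by balls of radius $\sqrt\tau$ gives $\|e^{\tau\Delta}F\|_{L^\infty}\leq C\tau^{-q/2}\|F\|_{(q)}$. For $i\geq1$, the kernel of $\nabla^ie^{\tau\Delta}\mathbb P_0$ has $L^1$ norm at most $C\tau^{-i/2}$, since it is the periodization of a derivative of the Oseen kernel \cite[Chapter 11]{LR}. Splitting $\tau$ into two halves proves the estimate for $j=1$, and also for $j=2$. The case $j=0$ follows from
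\[
e^{\tau\Delta}\mathbb P_0=e^\Delta\mathbb P_0-\int_\tau^1\Delta e^{s\Delta}\mathbb P_0\,ds .\qedhere
\]
\end{proof}

\section{Slow alignment (Theorems \ref{thm1} and \ref{thm2})}\label{sec4}

Throughout this section $d=2$.

\subsection{Proof of Theorem \ref{thm1}}

Take one cloud as in Lemma \ref{lem:ode}(i), with center $y_*=(1/4,0)$, mass $m=M/2$ and $R_0\leq1/16$. We drop the index $k$ and write $\rho$ for the density of this cloud. Apply Proposition \ref{prop}(iii), with $R_0$, $\psi_0$ and the support of $H$ so small that $|\xi|<\eps$ on the support of $f_0$. Then $f_0=MF$, with $F$ independent of $M$ and $\mu$.

For a solution of \eqref{axial}, we regard $U$ also as a function of $Y$ and define
\begin{gather*}
V=\av\psi,\qquad\bar U=\av U,\qquad\en=\frac m2\av{\psi^2}+\frac12\int_\Omega U^2dy,\\
\D=\alpha m\av{(\psi-U)^2}+\beta m\av{(\psi-\Pi\psi)^2}+\mu\int_\Omega|\nabla U|^2dy .
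\end{gather*}
The rotation \eqref{rot} preserves $G\,dYdZ$. Therefore
\begin{equation}\label{ident}
\en'=-\D,\qquad mV'=\alpha m(\bar U-V)=-\alpha\int_\Omega\rho(W-U)\,dy .
\end{equation}
The transverse velocities are $O(e^{-\gamma t/2})$, and $w-\psi=O(e^{-\gamma t})$. Hence $\E=2\en+O(e^{-\gamma t})$, and it suffices to find the asymptotics of $V$ and $\en$.

In Steps 1--3, $(\psi,U)$ is any of the solutions in Proposition \ref{prop}(ii), and $t\geq1$. The constants may depend on the cloud and on $\mu$, but not on the solution or its starting time.

\medskip\noindent\emph{Step 1: The potential of the cloud.}
Let $\phi(t,\cdot)$ solve $-\Delta\phi=\rho/m$ in $\Omega$, with $\phi=0$ on $\partial\Omega$. Let $\Gamma$ be the Green function of $\Omega$. Near $y_*$, write $\Gamma(y,y')=-\frac1{2\pi}\log|y-y'|+\Gamma_0(y,y')$ with $\Gamma_0$ harmonic in each variable. Since $\rho$ is radial, the mean value property gives $\phi=\Gamma(y,y_*)$ outside the cloud, and
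\[
\phi=\frac1{2\pi}\log\frac1R-\frac1{2\pi}(\log|\cdot|*\varrho)(Y)+\Gamma_0(y,y_*)
\]
inside it. With $L(t)=\gamma t/(4\pi)$, we conclude that
\begin{equation}\label{phi}
|\phi-L|\leq C\ \text{ on }\operatorname{supp}\rho,\qquad\|\nabla\phi\|_{L^2}^2\leq L+C,\qquad\|\phi\|_{L^2}+\|\partial_t\phi\|_{L^2}\leq C .
\end{equation}
The middle estimate follows from $\|\nabla\phi\|_{L^2}^2=m^{-1}\int\rho\phi$. Note also that $mL=\mu t/\kappa$.

\medskip\noindent\emph{Step 2: Upper bound.}
The Poincar\'e inequality on a disc is scale invariant in two dimensions, so $\av{(U-\bar U)^2}\leq C\|\nabla U\|_{L^2}^2$. Together with the Poincar\'e inequality on $\Omega$, this gives
\begin{equation}\label{eD}
\frac m2V^2\leq\en\leq\frac m2V^2+C\D,\qquad|V-\bar U|\leq C\sqrt\D .
\end{equation}
Since $\bar U=\int\nabla U\cdot\nabla\phi$, we obtain $|V|\leq(\sqrt{L/\mu}+C)\sqrt\D$ from \eqref{phi}. Hence
\[
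\en\leq\Big(\frac t{2\kappa}+C\sqrt t\Big)\D,\qquad\text{and so}\qquad\en'\leq-\Big(\frac{2\kappa}t-Ct^{-3/2}\Big)\en .
\]
It follows that
\begin{equation}\label{upper}
\en(t)\leq C(s/t)^{2\kappa}\en(s),\qquad1\leq s\leq t .
\end{equation}
By \eqref{ident} and the Cauchy--Schwarz inequality,
\[
\int_\tau^{2\tau}t^{\kappa-1}\sqrt\D\,dt\leq C\tau^{\kappa-1/2}\sqrt{\en(\tau)} .
\]
Summing over $\tau=2^is$ and using \eqref{upper}, we find
\begin{equation}\label{sumD}
\int_s^\infty t^{\kappa-1}\sqrt\D\,dt\leq Cs^{\kappa-1/2}\sqrt{\en(s)} .
\end{equation}

\medskip\noindent\emph{Step 3: The equation for the mean velocity.}
Let $J=\int_\Omega U\phi\,dy$. By \eqref{phi}, $|J|\leq C\|U\|_{L^2}\leq C\min\{\sqrt\D,\sqrt\en\}$. Testing the equation for $U$ with $\phi$ gives
\[
J'=\int U\partial_t\phi\,dy-\mu\bar U+\alpha\int\rho(W-U)\phi\,dy .
\]
We have $\int\rho|W-U|\leq C\sqrt\D$. Using \eqref{ident}, \eqref{phi} and \eqref{eD}, we obtain
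\[
mLV'+J'=-\mu V+O(\sqrt\D).
\]
Therefore $\tilde V=V+J/(mL)$ satisfies
\[
\tilde V'=-\frac\kappa t\tilde V+O\Big(\frac{\sqrt\D}t\Big).
\]
By \eqref{sumD}, $t^\kappa\tilde V(t)$ converges to a limit $c_*$, and
\begin{equation}\label{limit}
|c_*-s^\kappa\tilde V(s)|\leq Cs^{\kappa-1/2}\sqrt{\en(s)} .
\end{equation}
By \eqref{upper}, $J/L=O(t^{-\kappa-1})$. Hence $t^\kappa V(t)\to c_*$ as well.

\medskip\noindent\emph{Step 4: The limit is positive.}
Consider the auxiliary solution with data $(\psi,U)=(1,0)$ at a time $s$. It has $\tilde V(s)=1$ and $\en(s)=m/2$. By \eqref{limit}, its limit is at least $s^\kappa(1-Cs^{-1/2})$. Fix $s$ so large that this number is positive.

By \eqref{maxp}, the solution that starts at time zero satisfies $\psi(s)\geq\psi_0e^{-\gamma s}$ and $U(s)\geq0$. By Proposition \ref{prop}(i), it dominates $\psi_0e^{-\gamma s}$ times the auxiliary solution for $t\geq s$. Hence its limit $c_*$ is positive.

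\medskip\noindent\emph{Step 5: The energy.}
The first inequality in \eqref{eD} gives $\liminf t^{2\kappa}\en\geq mc_*^2/2$. Conversely, fix $\theta>0$. By \eqref{ident} and \eqref{upper}, each interval $[t,(1+\theta)t]$ contains a time $t'$ with $\D(t')=O(t^{-2\kappa-1})$. Since $\en$ is nonincreasing, \eqref{eD} yields
\[
\en((1+\theta)t)\leq\en(t')\leq\Big(\frac m2c_*^2+o(1)\Big)t^{-2\kappa}.
\]
Letting $\theta\to0$, we obtain $\en\sim\frac m2c_*^2t^{-2\kappa}$. This proves Theorem \ref{thm1}.\qed

\subsection{Proof of Theorem \ref{thm2}}

When $\beta=\alpha$, the clouds of Lemma \ref{lem:ode}(ii) stop contracting at a positive radius. We use infinitely many of them, with masses that are increasingly large compared with their final capacities.

\medskip\noindent\emph{Step 1: The data.}
For $k\geq1$, set
\[
y_k=(1/4,2^{-k-2}),\qquad r_k=2^{-k-5},\qquad A_k=kr_k^{-4},\qquad T_k=T_0+kA_k^k .
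\]
Let $g_k$ be the cloud with center $y_k$ given by Lemma \ref{lem:ode}(ii) with $R_0=r_k$ and $T=T_k$. Its mass is
\[
m_k=c_0M\,k/T_k\leq c_0MA_k^{-k},
\]
where $c_0$ is chosen so that $2\sum m_k=M$. The discs $D_k=B_{r_k}(y_k)$ have disjoint closures, and \eqref{family} holds.

Fix an even smooth probability density $H$ supported in $\{1\leq|w|\leq2\}$. Apply Proposition \ref{prop}(iii) with $H_k(w)=A_k^{-1}H(w/A_k)$ and $\psi_0=1$. Since $\omega_k(0)^2\asymp T_k^{-1}$,
\[
\|f_k(0)\|_{L^\infty}\leq\frac{Cm_k}{r_k^4\,\omega_k(0)^2A_k}\leq CM .
\]
Thus $f_0=MF$, where $F$ is smooth, bounded, and independent of $M$ and $\mu$. All moments of $F$ are finite, because $\sum m_kA_k^j<\infty$ for every $j$. Each point $x$ meets at most one cloud, so $f(t,x,\cdot)$ has compact support.

\medskip\noindent\emph{Step 2: A slowly decaying functional.}
Fix a large $k$. Write $\bar r=R_k(T_k)$ and $L_k=\frac1{2\pi}\log(r_k/\bar r)$. Lemma \ref{lem:ode} gives $L_k\geq cT_k$, so that
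\begin{equation}\label{heavy}
L_k\to\infty,\qquad m_kL_k\geq cMk\to\infty .
\end{equation}
For $t\geq T_k$, the density $\rho_k$ is supported in $\overline B_{C_0\bar r}(y_k)$. It is at least $c_1m_k\bar r^{-2}$ on $B_{\bar r/2}(y_k)$, with $c_1$ independent of $k$.

Let $\phi_0$ solve
\[
-\Delta\phi_0=\frac4{\pi\bar r^2}\mathbf 1_{B_{\bar r/2}(y_k)}\ \text{ in }D_k,\qquad\phi_0=0\ \text{ on }\partial D_k .
\]
Then $\phi_0=\frac1{2\pi}\log(r_k/|y-y_k|)$ outside $B_{\bar r/2}(y_k)$. For a constant $C_1$ independent of $k$, we have $0\leq\phi_0\leq L_k+C_1$ in $D_k$, and $\phi_0\geq L_k-C_1$ on $\overline B_{C_0\bar r}(y_k)$. Set
\[
\theta_k=\frac{4\mu}{\pi\alpha c_1m_kL_k},\qquad\phi=\frac{1-\theta_k}{L_k+C_1}\,\phi_0 .
\]
For large $k$ we have $\theta_k<1$, and for $t\geq T_k$
\begin{equation}\label{barrier}
\theta_k\leq1-\phi\leq\theta_k+\frac{2C_1}{L_k}\ \text{ on }\operatorname{supp}\rho_k,\qquad\alpha\theta_k\rho_k+\mu\Delta\phi\geq0\ \text{ in }D_k .
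\end{equation}

Consider
\[
Q=\int\rho_kW_k\,dy+\int_{D_k}U\phi\,dy .
\]
It is positive by \eqref{maxp}. On $\partial D_k$ we have $U\geq0$, and the outer normal derivative of $\phi$ is negative. Hence $\int_{D_k}\phi\Delta U\geq\int_{D_k}U\Delta\phi$. Using \eqref{axial}, \eqref{barrier} and $U,W_k\geq0$, we obtain for $t\geq T_k$
\[
Q'\geq\alpha\int\rho_k(1-\phi)(U-W_k)\,dy+\mu\int_{D_k}U\Delta\phi\,dy\geq-\nu_kQ,
\]
where $\nu_k=\alpha(\theta_k+2C_1/L_k)$.

Since $Q\leq C\sqrt\E$, it follows that $\E(t)\geq c_ke^{-2\nu_kt}$ for $t\geq T_k$, with $c_k>0$. By \eqref{heavy}, $\nu_k\to0$. This proves Theorem \ref{thm2}.\qed

\section{Exponential alignment (Theorem \ref{thm3})}\label{sec5}

In this section, constants depend only on $\alpha,\beta,\lambda,A,\mu_*$. By \eqref{range}, we can choose $q_0\in(d\beta/\alpha,2)$ and $q_1\in(0,1)$ such that
\[
\lambda_1:=\lambda-(d\beta-q_1\alpha)_+>0 .
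\]
Write $K=\|f_0\|_{L^\infty}$ and $N=\|u_0\|_{C^1}$, and set
\[
u_c=\int u\,dx,\qquad a(t)=\|u-u_c\|_{L^\infty},\qquad\ell(t)=\|\nabla u\|_{L^\infty}.
\]
Let $T_*$ be given by Lemma \ref{lem:reg}. We work on an interval $[0,T]$, with $T<T_*$, on which
\begin{equation}\label{boot}
\int_0^T\ell\,dt\leq\frac14 ,
\end{equation}
and we put
\[
X=\sup_{0\leq t\leq T}\big(e^{\lambda t}a(t)+e^{\lambda_1t}\ell(t)\big).
\]

\subsection{The local spread of velocities}

Let $\V$ solve
\[
\partial_t\V+\V\cdot\nabla\V=\alpha(u-\V),\qquad\V(0)=0 .
\]
A $C^1$ solution is given by characteristics as long as $\nabla\V$ stays bounded. Along them, the Jacobian matrix $P$ of $\V$ satisfies $\dot P=-P^2-\alpha P+\alpha\nabla u$. As long as $|P|\leq\alpha/2$, this gives
\[
\|\nabla\V(t)\|_{L^\infty}\leq B(t):=\alpha\int_0^te^{-\alpha(t-s)/2}\ell(s)\,ds .
\]
By \eqref{boot}, $B\leq\alpha/4$ and $\int_0^TB\leq1/2$. Hence $\V$ exists on $[0,T]$. Its flow $\Theta_t$ and the inverse $\Theta_t^{-1}$ have Lipschitz constants at most $e^{1/2}<2$.

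Test the kinetic equation with $|\xi-\V|^k$, $k\geq2$. This is allowed by Lemma \ref{lem:reg}. Observe that
\[
\alpha(u-\xi)-\partial_t\V-\xi\cdot\nabla\V=-\alpha(\xi-\V)-(\xi-\V)\cdot\nabla\V .
\]
Using \eqref{jensen} for the alignment term, we obtain
\[
\frac d{dt}\iint f|\xi-\V|^k\leq k(B-\alpha)\iint f|\xi-\V|^k .
\]
We integrate in time, take $k$th roots and let $k\to\infty$. The result is
\begin{equation}\label{spread}
|\xi-\V(t,x)|\leq2Ae^{-\alpha t}\qquad\text{a.e. on }\{f(t)>0\}.
\end{equation}
We combine this with the bound on $f$ in Definition \ref{def} if $d=3$. If $d=2$, we use instead the bound on the marginal $g$, together with $\|g(0)\|_{L^\infty}\leq2AK$. In both cases,
\begin{equation}\label{sup}
\|\rho(t)\|_{L^\infty}\leq CKe^{d\gamma t}e^{-d\alpha t}=CKe^{d\beta t}.
\end{equation}

\subsection{The mass in a ball}

The bound \eqref{sup} grows in time. However, after a time $s$ the particles move only a distance $O(e^{-\alpha s})$ relative to $\Theta_t$. Later compression therefore cannot affect larger scales.

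To make this precise, regard $\rho(t)$ as a measure, and let $\tilde\rho(t)$ be its image under $\Theta_t^{-1}$. By \eqref{spread}, $|u_f-\V|\leq2Ae^{-\alpha t}$ where $\rho>0$. Hence $\tilde\rho$ solves a continuity equation with a velocity bounded by $4Ae^{-\alpha t}$. Testing it with a nonincreasing function of
\[
(\tau,x')\mapsto\operatorname{dist}(x',x)-\int_\tau^t4Ae^{-\alpha\tau'}d\tau'
\]
shows that, for $s\leq t$,
\[
\tilde\rho(t)\big(B_r(x)\big)\leq\tilde\rho(s)\big(B_{r+4Ae^{-\alpha s}/\alpha}(x)\big).
\]
The Lipschitz bounds on the flow and \eqref{sup} then give
\[
\rho(t)\big(B_r(x)\big)\leq CK(r+e^{-\alpha s})^3e^{d\beta s}.
\]
If $e^{-\alpha t}\leq r\leq1$, choose $s$ so that $e^{-\alpha s}=r$. For smaller $r$, use \eqref{sup} directly. We obtain
\begin{equation}\label{ball}
\rho(t)\big(B_r(x)\big)\leq CKr^3\min\big\{e^{d\beta t},\,r^{-d\beta/\alpha}\big\}.
\end{equation}
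In particular,
\begin{equation}\label{rhoq}
\|\rho(t)\|_{(q)}\leq CKe^{(d\beta-q\alpha)_+t},\qquad0<q\leq3 .
\end{equation}

\subsection{The slip velocity}

Let $\xi_c=M^{-1}\iint\xi f$ and $u_\rho=M^{-1}\int\rho u$. Then $|u_\rho-u_c|\leq a$. The momentum equations give $\xi_c'=\alpha(u_\rho-\xi_c)$ and $u_c'=-M\xi_c'$, so
\[
(\xi_c-u_c)'=-\alpha(1+M)(\xi_c-u_c)+\alpha(1+M)(u_\rho-u_c).
\]
Since
\[
\frac{\alpha(1+M)}{\alpha(1+M)-\lambda}\leq\frac\alpha{\alpha-\lambda},
\]
we get $|\xi_c-u_c|\leq C(1+X)e^{-\lambda t}$, uniformly in $M$.

Next, test the kinetic equation with $|\xi-\xi_c|^k$. We have
\[
\alpha(u-\xi)-\xi_c'=-\alpha(\xi-\xi_c)+\alpha(u-u_\rho).
\]
Using \eqref{jensen} and H\"older's inequality, and letting $k\to\infty$ as before, we find on $\{f(t)>0\}$
\[
|\xi-\xi_c|\leq2Ae^{-\alpha t}+2\alpha\int_0^te^{-\alpha(t-s)}a(s)\,ds .
\]
Altogether,
\begin{equation}\label{slip}
a(t)+|\xi_c-u_c|+\operatorname*{ess\,sup}_{\{f(t)>0\}}|\xi-\xi_c|\leq C(1+X)e^{-\lambda t}.
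\end{equation}

\subsection{Proof of Theorem \ref{thm3}}

The field $\tilde u(t,x)=u(t,x+\int_0^tu_c\,ds)-u_c(t)$ solves
\[
\partial_t\tilde u-\mu\Delta\tilde u=\mathbb P_0F,
\]
where $F$ is the corresponding translate of $\alpha\rho(u_f-u)-(u-u_c)\cdot\nabla u$. Put $\Lambda=K(1+X)+X^2$. By \eqref{rhoq} and \eqref{slip},
\[
\|F(t)\|_{(q_0)}\leq C\Lambda e^{-\lambda t},\qquad\|F(t)\|_{(q_1)}\leq C\Lambda e^{-\lambda_1t}.
\]
Since $\lambda<4\pi^2\mu_*$, we have, for each $\theta\in(0,1)$ and uniformly in $\mu\geq\mu_*$,
\[
\int_0^\infty\big(1+(\mu\tau)^{-\theta}\big)e^{-(4\pi^2\mu-\lambda)\tau}d\tau\leq\frac{C_\theta}\mu .
\]
We apply Duhamel's formula and Lemma \ref{lem:heat}, first with $(j,q)=(0,q_0)$ and then with $(j,q)=(1,q_1)$. In both cases $(j+q)/2<1$, so
\[
a(t)\leq CNe^{-4\pi^2\mu t}+\frac{C\Lambda}\mu e^{-\lambda t},\qquad\ell(t)\leq CNe^{-4\pi^2\mu t}+\frac{C\Lambda}\mu e^{-\lambda_1t}.
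\]
Consequently, there is a constant $C_2$ such that
\begin{equation}\label{close}
X\leq C_2\Big(N+\frac\Lambda\mu\Big),\qquad\int_0^T\ell\,dt\leq C_2\frac{N+\Lambda}\mu .
\end{equation}
We enlarge it if necessary so that $a(0)+\ell(0)\leq C_2N$.

Let $X_*=2C_2(N+K/\mu)$. For $\eps\leq1$, the assumptions give $X_*\leq C$ and $X_*/\mu\leq C\eps$. If \eqref{boot} holds and $X\leq X_*$, then \eqref{close} yields
\[
X\leq\frac{X_*}2+C_2\frac{K+X_*}\mu X_*\leq\Big(\frac12+C\eps\Big)X_*,\qquad\int_0^T\ell\,dt\leq C\eps .
\]
For small $\eps$, both bounds are strictly improved. By continuity, they hold for all $T<T_*$. Since $u_c$ is bounded by the energy inequality, $\|u\|_{C^1}$ stays bounded, and so $T_*=\infty$.

Finally, $u_\infty$ is a convex combination of $\xi_c$ and $u_c$. Hence \eqref{slip} gives \eqref{decay}, and \eqref{ball} gives \eqref{morrey}.\qed

\section{Concentration and higher dimensions (Theorem \ref{thm4})}\label{sec6}

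\subsection{Proof of Theorem \ref{thm4}(i)}

We use clouds in dimension $d=3$. Choose balls with disjoint closures and radii $r_k=2^{-k-k_0}$. In the $k$th ball, place the cloud $g_k$ of Lemma \ref{lem:ode}(ii), with $R_0=r_k$, $T=T_k=T_0+k^2$, and mass
\[
m_k=\frac\eps{k\|G\|_{L^\infty}}\,r_k^6\,\omega_k(0)^3 .
\]
Then $\|g_k(0)\|_{L^\infty}=\eps/k$. The initial velocities are $O(r_k)$, so they are at most $\eps$ if $k_0$ is large. Thus $f_0=\sum g_k(0)$ is continuous and has the required bounds.

The spatial supports stay disjoint. By Lemma \ref{lem:cloud}, $f=\sum g_k$ and $u=0$ solve \eqref{sys} with $p=\sum p_{g_k}$. Conditions (2) and (3) of Definition \ref{def} hold with equality, because they do for each cloud.

For $t\geq T_k$, the mass $m_k$ lies in a ball of radius $\bar r_k=C_0^2r_ke^{-\alpha T_k}$. If $\theta\alpha>3(\alpha-\beta)$, then
\[
m_k\bar r_k^{-\theta}\geq c\,\eps k^{-1}r_k^6\,e^{(\theta\alpha-3(\alpha-\beta))T_k}\longrightarrow\infty\qquad\text{as }k\to\infty .
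\]
This proves the first claim. The second follows from $\int_{B_r}\rho\leq Cr^{3-3/q}\|\rho\|_{L^q}$.\qed

\subsection{Proof of Theorem \ref{thm4}(ii)}

Let $d=n-1\geq3$. Apply Proposition \ref{prop}(iii) to one cloud from Lemma \ref{lem:ode}(i), with center $y_*=(1/4,0,\dots,0)$, mass $m=M/2$ and $R_0=1/16$. Take $\psi_0=1$.

Let $\chi\in C_c^\infty(B_2(0))$ equal one on the unit ball, and set $\chi_R(t,y)=\chi((y-y_*)/R(t))$. For the solution of \eqref{axial} with data $(1,0)$ at a time $s$, consider
\[
Q=m\av\psi+\int_\Omega U\chi_R\,dy .
\]
The drag terms cancel in $Q'$, because $\chi_R=1$ on the cloud. Since $0\leq U\leq1$,
\[
|Q'|=\Big|\int_\Omega U(\partial_t+\mu\Delta)\chi_R\,dy\Big|\leq CR^{d-2}.
\]
The right-hand side decays exponentially, and $Q(s)=m$. Fixing $s$ large, we obtain $Q\geq m/2$ on $[s,\infty)$. As $\int U\chi_R\to0$, it follows that $\liminf\av\psi\geq1/2$.

By \eqref{maxp} and Proposition \ref{prop}(i), the solution that starts at time zero dominates $e^{-\gamma s}$ times this one. For it we therefore have $\liminf\av\psi\geq e^{-\gamma s}/2$. Since $\E\geq m\av\psi^2$ and $\E$ is nonincreasing, the proof is complete.\qed

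\appendix

\section{Proof of Lemma \ref{lem:reg}}\label{app}

The argument follows the usual propagation of moments for the case $\beta=0$ (see \cite{BDGM,HMM}), with \eqref{jensen} as the additional ingredient. We work on a bounded time interval.

1. Let $k\geq2$ and $b>0$. Define the convex function $\Phi_b$ by
\[
\Phi_b(\xi)=|\xi|^k\quad(|\xi|\leq b),\qquad\Phi_b(\xi)=b^k+kb^{k-1}(|\xi|-b)\quad(|\xi|>b).
\]
The energy inequality implies that $f(|\xi|+|u|+|u_f|)$ is integrable. Hence $\Phi_b$ is an admissible test function, after cutting off at infinity. By \eqref{jensen} and $\xi\cdot\nabla\Phi_b\geq0$,
\[
\frac d{dt}\iint f\Phi_b\leq\alpha k\int|u|\int f\min\{|\xi|,b\}^{k-1}d\xi\,dx .
\]
We have $\Phi_b\geq|\xi|\min\{|\xi|,b\}^{k-1}$. So for every $r>0$, the inner integral is at most
\[
C\|f\|_{L^\infty}r^{k+2}+r^{-1}\int f\Phi_b\,d\xi .
\]
Optimizing in $r$ and applying H\"older's inequality gives
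\[
\frac d{dt}\iint f\Phi_b\leq C\|u\|_{L^{k+3}}\Big(\iint f\Phi_b\Big)^{\frac{k+2}{k+3}}.
\]
Letting $b\to\infty$, we see that the $k$th moment is bounded whenever $u\in L^1_tL^{k+3}_x$. The same splitting of the velocity integral then gives
\begin{equation}\label{moments}
\rho\in L^\infty_tL_x^{(k+3)/3},\qquad\rho u_f\in L^\infty_tL_x^{(k+3)/4}.
\end{equation}

2. Since $u\in L^2_tL^6_x$, we may take $k=3$. Then $\rho u_f$, $\rho u$ and $u\cdot\nabla u$ all belong to $L^1_tL^{3/2}_x$. Let $\mathbb P$ be the Leray projection. For $3/2\leq q<\infty$, the norm of $e^{\tau\Delta}\mathbb P$ from $L^{3/2}$ to $L^q$ is at most $C(1+\tau^{-1+3/(2q)})$, which is locally integrable in $\tau$. Duhamel's formula gives $u\in L^1_tL^q_x$ for every finite $q$. Hence all moments are bounded, and \eqref{moments} holds for every $k$.

3. We can now test the kinetic equation with $|\xi|^2/2$. Subtracting the resulting identity from the energy inequality shows that $u$ is a Leray--Hopf solution of
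\begin{equation}\label{frozen}
\partial_tu+u\cdot\nabla u+\nabla p-\mu\Delta u+\alpha\rho u=\alpha j,\qquad\nabla\cdot u=0 .
\end{equation}
Here $\rho\geq0$ and $j=\rho u_f$ are regarded as given functions in $L^\infty_tL^6_x$.

For $\tau\leq1$, the operator $e^{\tau\Delta}\mathbb P$ maps $L^6$ into $C^1$ with norm at most $C\tau^{-3/4}$. The contraction principle therefore gives a maximal mild solution $v\in C([0,T_*);C^1)$ of \eqref{frozen} with data $u_0$. Its $C^1$ norm is unbounded if $T_*<\infty$.

On compact subintervals of $[0,T_*)$, parabolic regularity gives $\partial_tv\in L^2_tL^2_x$. Serrin's weak-strong argument \cite{Se} then applies, and the term $\alpha\rho(u-v)$ has the favorable sign. It yields
\[
\frac12\|u(t)-v(t)\|_{L^2}^2\leq\int_0^t\|\nabla v\|_{L^\infty}\|u-v\|_{L^2}^2\,ds .
\]
Hence $u=v$ on $[0,T_*)$.\qed

\begin{thebibliography}{99}

\bibitem{BEH} A. Baradat, L. Ertzbischoff and D. Han-Kwan, Multiphasic formulation of Vlasov equations and applications, arXiv:2609.12659.

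\bibitem{BDGM} L. Boudin, L. Desvillettes, C. Grandmont and A. Moussa, Global existence of solutions for the coupled Vlasov and Navier--Stokes equations, Differential Integral Equations 22 (2009), 1247--1271.

\bibitem{CCK} J. A. Carrillo, Y.-P. Choi and T. K. Karper, On the analysis of a coupled kinetic-fluid model with local alignment forces, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 273--307; arXiv:1311.5584.

\bibitem{CSWX} J. A. Carrillo, R. Shu, L. Wang and W. Xu, To blow-up or not to blow-up for a granular kinetic equation, arXiv:2403.12735.

\bibitem{CK} Y.-P. Choi and B. Kwon, Global well-posedness and large-time behavior for the inhomogeneous Vlasov--Navier--Stokes equations, Nonlinearity 28 (2015), 3309--3336.

\bibitem{CSh} Y.-P. Choi and R. Shvydkoy, Finite-energy weak solutions and relaxation for a compressible kinetic--fluid system with locally averaged Brinkman force, arXiv:2608.13777.

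\bibitem{CS} F. Cucker and S. Smale, Emergent behavior in flocks, IEEE Trans. Automat. Control 52 (2007), 852--862.

\bibitem{DS} R. Danchin and L.-Y. Shou, Large-time asymptotics of periodic two-dimensional Vlasov--Navier--Stokes flows, arXiv:2504.11288.

\bibitem{Dy} F. J. Dyson, Dynamics of a spinning gas cloud, J. Math. Mech. 18 (1968), 91--101.

\bibitem{HMM} D. Han-Kwan, A. Moussa and I. Moyano, Large time behavior of the Vlasov--Navier--Stokes system on the torus, Arch. Ration. Mech. Anal. 236 (2020), 1273--1323.

\bibitem{KMT} T. K. Karper, A. Mellet and K. Trivisa, Existence of weak solutions to kinetic flocking models, SIAM J. Math. Anal. 45 (2013), 215--243.

\bibitem{KMT3} T. K. Karper, A. Mellet and K. Trivisa, On strong local alignment in the kinetic Cucker--Smale model, in Hyperbolic Conservation Laws and Related Analysis with Applications, Springer, 2014, 227--242.

\bibitem{Ka} T. Kato, Strong solutions of the Navier--Stokes equation in Morrey spaces, Bol. Soc. Brasil. Mat. 22 (1992), 127--155.

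\bibitem{LLST} D. Lear, T. M. Leslie, R. Shvydkoy and E. Tadmor, Geometric structure of mass concentration sets for pressureless Euler alignment systems, arXiv:2008.01049.

\bibitem{LR} P. G. Lemari\'e-Rieusset, Recent Developments in the Navier--Stokes Problem, Chapman \& Hall/CRC, 2002.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, Vorticity and Incompressible Flow, Cambridge University Press, 2002.

\bibitem{MT} S. Motsch and E. Tadmor, A new model for self-organized dynamics and its flocking behavior, J. Stat. Phys. 144 (2011), 923--947.

\bibitem{Pi} E. Pinney, The nonlinear differential equation $y''+p(x)y+cy^{-3}=0$, Proc. Amer. Math. Soc. 1 (1950), 681.

\bibitem{Se} J. Serrin, The initial value problem for the Navier--Stokes equations, in Nonlinear Problems, University of Wisconsin Press, 1963, 69--98.

\end{thebibliography}

\end{document}
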